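\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ome}{\omega_{\varepsilon}}
\newcommand{\vpe}{\varphi_{\varepsilon}}
\newcommand{\ddc}{dd^c}
\newcommand{\D}{\Delta}
\newcommand{\Dlc}{\Delta_{lc}}
\newcommand{\Xlc}{X_{lc}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
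\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title[Mixed Poincaré and cone singularities via the Bochner formula]{Kähler-Einstein metrics with mixed Poincaré and cone singularities via the Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be an $\R$-divisor on a compact Kähler manifold $X$, with simple normal crossing support and coefficients in $(0,1]$, such that $K_X+\D$ is ample. By theorems of Guenancia and Guenancia-P\u{a}un, there is a unique Kähler-Einstein metric with mixed Poincaré and cone singularities along $\D$. We deduce this from the Aubin-Yau theorem by the maximum principle and interior regularity, without computing the curvature of a reference metric. The second order estimate comes from the Bochner formula for one coordinate function at a time.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

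Consider a pair $(X,\D)$, where $X$ is an $n$-dimensional compact Kähler manifold and $\D=\sum a_i\D_i$ is an $\R$-divisor whose support has simple normal crossings and whose coefficients lie in $(0,1]$. Let $X_0$ be the complement of this support.

Near any point there are coordinates in which $\D=\sum_{p=1}^n d_p[z_p=0]$, with $0\le d_p\le 1$. A Kähler metric on $X_0$ has \emph{mixed Poincaré and cone singularities along $\D$} if, near every point of $X$, it lies between two positive multiples of
\[\om_{\rm mod}=\sum_{d_p<1}\frac{\ii dz_p\wedge d\bar z_p}{|z_p|^{2d_p}}+\sum_{d_p=1}\frac{\ii dz_p\wedge d\bar z_p}{|z_p|^{2}\log^2|z_p|^2}.\]
The purpose of this paper is to give a short proof of the following result.

\begin{thma}
Let $(X,\D)$ be as above, with $K_X+\D$ ample. There is exactly one Kähler metric $\om_{\rm KE}$ on $X_0$ which satisfies $\Ric\om_{\rm KE}=-\om_{\rm KE}$ and has mixed Poincaré and cone singularities along $\D$.
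\end{thma}

For reduced $\D$ this is due to R.~Kobayashi \cite{Kob} and Tian-Yau \cite{TY}. For $1/2\le a_i\le 1$ it is the main theorem of H.~Guenancia's paper \cite{Gue}, which builds on the conic case treated in \cite{CGP}. There, regularized equations are solved on a complete manifold by the theorem of Kobayashi and Tian-Yau. Most of the work goes into bounding the bisectional curvature of the regularized reference metrics and the Laplacian of their volume densities. Guenancia and P\u{a}un \cite{GP} removed the condition $a_i\ge 1/2$ by a finer study of the same curvature tensor, whose unbounded part they compensate with an auxiliary weight.

Other proofs are known in the conic case, where all $a_i<1$. For a smooth divisor, Jeffres, Mazzeo and Rubinstein \cite{JMR} obtain the second order estimate from the Chern-Lu inequality and an upper curvature bound due to Li and Rubinstein; see also \cite{Rub} for Sturm's approach to this bound, and \cite{LS} for normal crossings. Datar and Song \cite{DS} give a very short reduction of the normal crossing case to the smooth one. It takes as input the existence theorem for a smooth divisor, the Li-Rubinstein bound and Ko\l odziej's estimates. For a smooth divisor again, C.~Yao \cite{Yao} avoids the curvature of a global cone metric, by comparing with local product metrics and running a Moser iteration.

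The proof given here treats cones of all angles and cusps together. It quotes only the Aubin-Yau theorem on compact manifolds, the Bochner formula and interior elliptic estimates. It involves no curvature bound for a singular or regularized metric, no pluripotential theory, no Moser iteration, and no analysis on complete manifolds. In particular, the case of a reduced divisor is reproved along the way. We also recover, for all coefficients in $(0,1]$, the more general statement on Monge-Ampère equations \cite[Theorem 3.1]{Gue}; this is Corollary \ref{cor:cg}.

\medskip

We now describe the argument, and with it the plan of the paper. Section \ref{sec:prel} introduces smooth weights $w_i$ on $X$, depending on $\ep>0$, which approximate the singular coefficients of $\om_{\rm mod}$. Uniqueness is proved in section \ref{sec:uniq}. In section \ref{sec:main}, existence is reduced to a Monge-Ampère equation. We approximate it in section \ref{sec:proof} by equations on the compact manifold $X$, whose solutions $\om'$ have the factor $\prod w_i$ in their volume form.

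Since the volume form is under control, it suffices to bound $\om'$ from below. If $\D_i=(z_p=0)$, this means bounding $w_i|dz_p|^2_{\om'}$ from above. The obstacle is that $\ddc\log w_i$ is very negative near $\D_i$. Take an $\om'$-orthonormal basis $e_1,\dots,e_n$ with $e_2,\dots,e_n\in\ker dz_p$. In the directions $e_2,\dots,e_n$ the negative term is bounded. In the direction $e_1$, the Bochner formula for $dz_p$ contributes $\Ric\om'(e_1)$, and by the equation this contains $-\ddc\log w_i(e_1)$. So the bad term cancels exactly. To our knowledge this cancellation has not been used for this problem before.

The other ingredients are borrowed. The regularization $|s_i|^2+\ep$ is the one of \cite{Yau, CGP}. The potential we use for both cones and cusps comes from \cite{Gue2}, as does the remark that a lower bound for the solution suffices to run the second order estimate. Bounding the metric from below through its Ricci curvature is the strategy of \cite{JMR}, and comparing with local product models is that of \cite{Yao}. Barriers along the divisor appear in \cite{Jef, DS}, and we pass from one chart to another by a maximum, as in Richberg's gluing method \cite{Ric}.

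\medskip

In the last section we note that the same Bochner inequality and the same barrier give the application to Campana's tensors found in \cite{Gue}.

\begin{thmb}
Under the hypotheses of Theorem A, $H^0(X,T^r_s(X|\D))=0$ for all $r\ge s+1$.
\end{thmb}

\section{Preliminaries}
\label{sec:prel}

\subsection{Notations}
\label{subs:not}

We put $\ddc=\ii\partial\bar\partial$ and identify real $(1,1)$-forms with hermitian forms. Thus $\beta(e)$ is the value of $\beta$ on a $(1,0)$-vector $e$, and $\tr_\om\beta=\sum_q\beta(e_q)$ for any $\om$-orthonormal basis $(e_q)$. The letter $C$ denotes positive constants \emph{independent of the parameter $\ep$}, and $P\asymp Q$ means $C^{-1}Q\le P\le CQ$.

The components of $\D$ are indexed by $I=J\sqcup K$, with $a_j<1$ for $j\in J$ and $a_k=1$ for $k\in K$. We set $\Dlc=\sum_K\D_k$ and $\Xlc=X\setminus\Supp(\Dlc)$. Fix a Kähler form $\om_X$ on $X$, a section $s_i$ cutting out $\D_i$, and a smooth hermitian metric on $\mathcal O_X(\D_i)$ with $|s_i|<1$ and curvature form $\Theta_i$. Our barrier function is
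\[\sigma=\sum_{i\in I}\log|s_i|^2.\]
It is non-positive, tends to $-\infty$ along $\D$, and satisfies $\ddc\sigma=-\sum\Theta_i\ge -C\om_X$ on $X_0$.

Fix finitely many closed coordinate balls $U=\{|z|\le1\}$ such that the balls $\{|z|\le 1/2\}$ cover $X$, and such that each $\D_i$ meeting $U$ is a coordinate hyperplane there. The word \emph{chart} always refers to one of these. If $\D_i=(z_p=0)$ in a chart, then $|s_i|^2=|z_p|^2e^{-\phi_i}$ with $\phi_i$ smooth, and
\begin{equation}
\label{eq:gamma}
\gamma_i:=\frac{\ii\partial|s_i|^2\wedge\bar\partial|s_i|^2}{|s_i|^2}
=e^{-\phi_i}\,\ii(dz_p-z_p\partial\phi_i)\wedge\overline{(dz_p-z_p\partial\phi_i)}.
\end{equation}
So $\gamma_i$ is a smooth semipositive form on $X$, and $\ddc|s_i|^2=\gamma_i-|s_i|^2\Theta_i$.

\subsection{Three classical results}

Throughout, $m\ge3$ is an integer and $0<\alpha<1$.

\begin{theo}[Aubin \cite{Aub}, Yau \cite{Yau}]
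\label{thm:ay}
Let $\om$ be a smooth Kähler form on the compact manifold $X$, and let $F\in\Cc^{m,\alpha}(X)$. There is $\vp\in\Cc^{m+2,\alpha}(X)$ such that $\om+\ddc\vp>0$ and $(\om+\ddc\vp)^n=e^{\vp+F}\om^n$.
\end{theo}

\begin{theo}[Evans-Krylov estimate, see \cite{Blo, GT}]
\label{thm:ek}
Let $\Omega'\Subset\Omega\subset\CC^n$ be open sets, and let $v\in\Cc^4(\Omega)$ be strictly plurisubharmonic. Assume that $|v|$, $\sum_p v_{p\bar p}$ and $\|\log\det(v_{p\bar q})\|_{\Cc^1(\Omega)}$ are at most $M$. Then $\|v\|_{\Cc^{2,\alpha'}(\Omega')}\le M'$, where $\alpha'>0$ and $M'$ depend only on $M$, $\Omega$ and $\Omega'$.
\end{theo}

\begin{lemm}[Bochner inequality]
\label{lem:boch}
Let $\om$ be a Kähler metric and let $u$ be a local holomorphic tensor field without zeros.
\begin{enumerate}
\item[$(i)$] If $u$ is a $1$-form and $e_1$ is a unit vector orthogonal to $\ker u$, then $\tr_\om\ddc\log|u|_\om^2\ge\Ric\om(e_1)$.
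\item[$(ii)$] If $u$ is a section of $T_X^{\otimes r}\otimes (T_X^*)^{\otimes s}$ and $\Ric\om=-\om$, then $\tr_\om\ddc\log|u|_\om^2\ge r-s$.
\end{enumerate}
\end{lemm}

\begin{proof}
The Bochner formula reads $\tr_\om\ddc|u|^2=|\nabla u|^2-\langle\mathcal Ru,u\rangle$. Here $\mathcal R$ acts by the Ricci endomorphism on each factor $T_X$, and by minus its transpose on each factor $T_X^*$. Since $\big|\partial|u|^2\big|\le|\nabla u|\,|u|$, we get $\tr_\om\ddc\log|u|^2\ge-\langle\mathcal Ru,u\rangle/|u|^2$. This gives both statements.
\end{proof}

For $u=dz_p$, part $(i)$ is the Chern-Lu inequality \cite{Lu} for the map $z_p$ to the flat line $\CC$. What matters for us is that it involves the Ricci curvature in a single direction.

\subsection{The reference metrics}
\label{subs:ref}

Fix a constant $c>0$; the values needed later are $2$ and $1$. For $0<a\le1$ and $0<t<1$, let
\[\ell(a,t)=\int_t^1r^{-a}\,dr\le\log\frac1t .\]
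As $t\to0$, we have $\ell(a,t)\to 1/(1-a)\in(1,+\infty]$ and $t^{1-a}/\ell(a,t)\to0$. So there is $\tau\in(0,1/6)$ such that, for all $i\in I$ and $0<t\le2\tau$,
\begin{equation}
\label{eq:tau}
\ell(a_i,t)\ge1\qquad\text{and}\qquad \pm\frac{c\,t^{1-a_i}}{\ell(a_i,t)}\,\Theta_i\le\frac{\om_X}{2|I|}.
\end{equation}
We multiply the hermitian metrics by constants so that $|s_i|^2\le\tau$; the forms $\Theta_i$ do not change. For $0\le\ep\le\tau$ we define
\[t_i=|s_i|^2+\ep,\qquad \ell_i=\ell(a_i,t_i),\qquad w_i=\frac1{t_i^{a_i}\ell_i^2},\qquad \mu_i=\frac{|s_i|^2+\ep\ell_i}{t_i},\]
\[\ome=\om_X-c\sum_{i\in I}\ddc\log\ell_i,\qquad\qquad \eta_\ep=\om_X+\sum_{i\in I}w_i\gamma_i .\]
These objects are smooth on $X$ if $\ep>0$, and on $X_0$ if $\ep=0$. When $\ep=0$ we have $\mu_i=1$, and we write $L_i$ for $\ell_i$ and $\om_\D$ for $\ome$. Thus $L_j\asymp1$ for $j\in J$, and $L_k=-\log|s_k|^2$ for $k\in K$. In a chart, we set $W_p=w_i$ if $(z_p=0)$ is the component $\D_i$, and $W_p=1$ if it is not a component of $\D$.

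For any smooth function $\chi$ of one variable, \eqref{eq:gamma} gives
\[\ddc\chi(t_i)=\Big(\frac{|s_i|^2}{t_i}\,(t\chi')'+\frac{\ep}{t_i}\,\chi'\Big)\gamma_i-|s_i|^2\chi'\,\Theta_i ,\]
the derivatives being taken at $t_i$. For $\chi=-\log\ell(a,\cdot)$ we have $\chi'=t^{-a}\ell^{-1}$, and $(t\chi')'=t^{-a}\ell^{-2}$ because $(1-a)\ell+t^{1-a}=1$. Hence
\begin{equation}
\label{eq:ddc}
\ddc\log t_i=\frac{\ep}{t_i^2}\,\gamma_i-\frac{|s_i|^2}{t_i}\,\Theta_i,\qquad\qquad
-\ddc\log\ell_i=\mu_iw_i\gamma_i-\frac{|s_i|^2}{t_i^{a_i}\ell_i}\,\Theta_i .
\end{equation}
Both coefficients of $\Theta_i$ have absolute value at most $1$.

\begin{lemm}
\label{lem:ref}
The following hold uniformly for $0\le\ep\le\tau$.
\begin{enumerate}
\item[$(i)$] $\ome\asymp\om_X+\sum\mu_iw_i\gamma_i\ge\eta_\ep$. In particular $\ome$ is a Kähler form.
\item[$(ii)$] $\eta_\ep\asymp\sum_pW_p\,\ii dz_p\wedge d\bar z_p$ on each chart.
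\item[$(iii)$] $\ome^n\asymp\big(\prod\mu_iw_i\big)\,\om_X^n$.
\end{enumerate}
Consequently $\om_\D\asymp\eta_0$ has mixed Poincaré and cone singularities along $\D$.
\end{lemm}

\begin{proof}
As $\ell_i\ge1$, we have $1\le\mu_i\le\ell_i$. So $(i)$ follows from \eqref{eq:tau} and \eqref{eq:ddc}. Moreover
\[w_i|s_i|^2\le\mu_iw_i|s_i|^2\le t_i^{1-a_i}/\ell_i\le1,\qquad\qquad w_i^{-1}\le t_i^{a_i}\log^2t_i\le C.\]
Consider the forms $\eta_\ep$ and $\om_X+\sum\mu_iw_i\gamma_i$ on a chart. By the first bound, $\om_X$ absorbs the components which miss the chart, as well as the terms $z_p\partial\phi_i$ in \eqref{eq:gamma} (use $\frac12|x|^2-|y|^2\le|x-y|^2\le2|x|^2+2|y|^2$). By the second bound, $1+w_i\asymp w_i$. So both forms are uniformly equivalent to diagonal ones, with entries $w_i$, resp.\ $\mu_iw_i$, for the coordinates defining components of $\D$, and $1$ for the others. This proves $(ii)$ and $(iii)$.
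\end{proof}

\begin{lemm}
\label{lem:w}
For $0<\ep\le\tau$ and $i\in I$:
\begin{enumerate}
\item[$(i)$] $\ddc\log w_i\le C\ome$ on $X$;
\item[$(ii)$] in a chart where $\D_i=(z_p=0)$, we have $\ddc\log w_i(e)\ge-C\ome(e)$ for all $e\in\ker dz_p$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $\log w_i=-a_i\log t_i-2\log\ell_i$, formulas \eqref{eq:ddc} and Lemma \ref{lem:ref}$(i)$ give
\[-C\ome\le\ddc\log w_i+\frac{a_i\ep}{t_i^2}\,\gamma_i\le C\ome .\]
As $\gamma_i\ge0$, we get $(i)$. On $\ker dz_p$ we have $\gamma_i\le C|s_i|^2\om_X$ by \eqref{eq:gamma}, and $\ep|s_i|^2\le t_i^2$. This gives $(ii)$.
\end{proof}

\section{Uniqueness}
\label{sec:uniq}

\begin{prop}
\label{prop:uniq}
Let $\om_1,\om_2$ be Kähler metrics on $X_0$ with mixed Poincaré and cone singularities along $\D$, such that $\Ric\om_1=-\om_1$ and $\Ric\om_2=-\om_2$. Then $\om_1=\om_2$.
\end{prop}

\begin{proof}
The function $v=\log(\om_2^n/\om_1^n)$ is bounded, and $\om_2=\om_1+\ddc v$. For $\delta>0$, the function $v+\delta\sigma$ attains its maximum at a point of $X_0$. There $\ddc v\le\delta\sum\Theta_i\le C\delta\om_1$, with $C$ independent of $\delta$, so $v\le n\log(1+C\delta)$. As $\sigma\le0$, we get $v+\delta\sigma\le n\log(1+C\delta)$ on all of $X_0$. Letting $\delta\to0$ gives $v\le0$. By symmetry, $v=0$.
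\end{proof}

\section{The main result and its corollaries}
\label{sec:main}

We keep the notations of section \ref{subs:ref}, with $\om_X$ and $c$ arbitrary.

\begin{theo}
\label{main}
Let $G_\ep\in\Cc^{m,\alpha}(X)$, $0<\ep\le\tau$, be functions such that
\[|G_\ep|\le C,\qquad \ddc G_\ep\le C\ome,\qquad G_\ep\xrightarrow[\ep\to0]{} G\ \text{ in }\Cc^{m,\alpha}_{\rm loc}(X_0).\]
Then there is a bounded function $\vp\in\Cc^{m+2,\alpha}_{\rm loc}(X_0)$, smooth if $G$ is, such that $\om_\D+\ddc\vp$ is a Kähler metric with mixed Poincaré and cone singularities along $\D$ and
\begin{equation}
\label{eq:ma}
(\om_\D+\ddc\vp)^n=\frac{e^{\vp+G}}{\prod_{i\in I}|s_i|^{2a_i}L_i^2}\,\om_X^n .
\end{equation}
\end{theo}

The proof occupies section \ref{sec:proof}. For Kähler-Einstein metrics, a constant family $G_\ep=G$ is enough.

\begin{proof}[Proof of Theorem A]
By ampleness and the $\partial\bar\partial$-lemma, we can choose the Kähler form $\om_X$ so that
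\[\om_X=-\Ric\om_X+\sum a_i\Theta_i+\ddc G\]
for some $G\in\Cc^\infty(X)$. Apply Theorem \ref{main} with $c=2$ and $G_\ep=G$, and set $\om_{\rm KE}=\om_\D+\ddc\vp$. Taking $\ddc\log$ in \eqref{eq:ma}, we find on $X_0$
\[-\Ric\om_{\rm KE}=\ddc\vp+\Big(\ddc G+\sum a_i\Theta_i-\Ric\om_X\Big)-2\sum\ddc\log L_i=\om_{\rm KE}.\]
Uniqueness is Proposition \ref{prop:uniq}.
\end{proof}

The rest of this section is not needed for Theorems A and B. It shows that Theorem \ref{main} also contains \cite[Theorem 3.1]{Gue}.

A metric of \emph{Carlson-Griffiths type} is a Kähler metric on $\Xlc$, with Poincaré singularities along $\Dlc$, of the form
\[\om=\om_X-\sum_{k\in K}\ddc\log\lambda_k,\qquad \lambda_k=-\log\|s_k\|^2>0,\]
where $\om_X$ is a Kähler form on $X$ and $\|\cdot\|$ denotes smooth hermitian metrics on the bundles $\mathcal O_X(\D_i)$. We call a function $g$ on $\Xlc$ \emph{tame} if $g$, $|dg|_\om$ and $|\ddc g|_\om$ are bounded. The data in \cite{Gue} belong to the space $\Cc^{m,\alpha}_{qc}(\Xlc)$ of functions with uniformly bounded $\Cc^{m,\alpha}$ norm in quasi-coordinates. They are tame, because $\om$ is uniformly equivalent to the euclidean metric in these coordinates.

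\begin{coro}
\label{cor:cg}
Let $\om$ be of Carlson-Griffiths type, and let $f\in\Cc^{m,\alpha}_{\rm loc}(\Xlc)$ be tame. Then there is a Kähler metric $\om+\ddc\psi$ on $X_0$, with mixed Poincaré and cone singularities along $\D$, such that
\[(\om+\ddc\psi)^n=\frac{e^{\psi+f}}{\prod_{j\in J}\|s_j\|^{2a_j}}\,\om^n .\]
\end{coro}

\begin{proof}
Take $c=1$, and let $|\cdot|$ be the rescaling of $\|\cdot\|$ made in section \ref{subs:ref}. Then $L_k-\lambda_k$ is constant. After adding a constant to $f$, we may write $|s_j|$ for $\|s_j\|$ in the equation. We have
\begin{equation}
\label{eq:loglog}
\ii\partial\log L_k\wedge\bar\partial\log L_k=\frac{\gamma_k}{|s_k|^2L_k^2}=-\ddc\log L_k+\frac{\Theta_k}{L_k},
\end{equation}
and the same holds with $\lambda_k$ in place of $L_k$. So $d$ and $\ddc$ of $\log L_k$ and $\log\lambda_k$ are bounded with respect to $\om$, and $\log(L_k/\lambda_k)$ is tame.

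\medskip\noindent
\textbf{Step 1: The volume density.}
Let $V=\prod_K|s_k|^2\lambda_k^2\cdot\om^n/\om_X^n$, so that $V\asymp1$. We check the standard fact (cf.\ \cite{Kob}) that $V$, hence $\log V$, is tame. In a chart, renumber so that the components of $\Dlc$ meeting it are $\D_k=(z_k=0)$, $k\le d$. Put $\xi_p=z_p\lambda_p\,\partial/\partial z_p$ for $p\le d$, and $\xi_p=\partial/\partial z_p$ for $p>d$. In this frame the matrix of $\om$ and its inverse are bounded.

Let $\mathcal A$ be the algebra generated by the smooth functions on the chart and by $\lambda_k^{-1}$, $z_k\lambda_k^N$, $\bar z_k\lambda_k^N$ for $k\le d$ and $N\ge0$. Its elements are bounded. Since $\lambda_k+\log|z_k|^2$ is smooth, $\xi_p\log\lambda_k\in\mathcal A$. It follows that $\xi_p$ and $\bar\xi_p$ send each generator into $\mathcal A$, so they preserve $\mathcal A$. The coefficients of $\ddc g$ in our frame are $\xi_p\bar\xi_qg-(\xi_p\log\lambda_q)\,\bar\xi_qg$, the last term being absent if $q>d$. So the elements of $\mathcal A$ are tame. By \eqref{eq:loglog}, the matrix of $\om$ in this frame has entries in $\mathcal A$, and $V$ is its determinant times a smooth function. Hence $V\in\mathcal A$.

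\medskip\noindent
\textbf{Step 2: The cut-off.}
By Step 1, the function $F=f+\log V+\sum_K\log(L_k/\lambda_k)$ is tame. Let $\theta$ be a smooth function equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,+\infty)$, and set
\[\theta_\ep=\prod_{k\in K}\theta\Big(\log L_k-\log\log\frac1\ep\Big),\qquad\qquad G_\ep=\theta_\ep F+\sum_{j\in J}\log\ell_j .\]
By \eqref{eq:loglog}, the $\theta_\ep$ are tame uniformly in $\ep$, so $\ddc(\theta_\ep F)\le C\om$. On the support of $\theta_\ep$ we have $|s_k|^2\ge\ep$ for all $k\in K$. There $w_k\ge(2|s_k|^2L_k^2)^{-1}$, and so $\om\le C\eta_\ep\le C\ome$. Also $\ddc\log\ell_j\le C\om_X$ by \eqref{eq:ddc}. Hence Theorem \ref{main} applies, with $G=F+\sum_J\log L_j$.

Let $\vp$ be the solution it provides, and let $b=-\sum_J\log L_j-\sum_K\log(L_k/\lambda_k)$. Then $\om_\D=\om+\ddc b$, and the right hand side of \eqref{eq:ma} equals $e^{\vp+b+f}\om^n/\prod_J|s_j|^{2a_j}$. So we can take $\psi=\vp+b$.
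\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\subsection{The regularized equations}

For $0<\ep\le\tau$, the form $\ome$ is a smooth Kähler form on $X$. Theorem \ref{thm:ay} gives $\vpe\in\Cc^{m+2,\alpha}(X)$ such that $\ome':=\ome+\ddc\vpe$ is positive and
\begin{equation}
\label{eq:mae}
(\ome')^n=e^{\vpe+G_\ep}\Big(\prod_{i\in I}w_i\Big)\,\om_X^n .
\end{equation}
By Lemma \ref{lem:ref}$(iii)$,
\begin{equation}
\label{eq:ratio}
e^{\vpe}\asymp\frac{(\ome')^n}{\ome^n}\,\prod_{i\in I}\mu_i .
\end{equation}

\subsection{Bounding the potential}

The factors $\mu_k$, $k\in K$, are not uniformly bounded. So the upper bound involves a barrier, whose coefficient tends to $0$ with $\ep$.

\begin{prop}
\label{prop:c0}
Let $\delta_\ep=(\log\frac1\ep)^{-1/2}$. Then $-C\le\vpe\le C-\delta_\ep\sigma$.
\end{prop}

\begin{proof}
At a minimum point of $\vpe$ we have $\ome'\ge\ome$. As $\mu_i\ge1$, \eqref{eq:ratio} gives the lower bound.

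Write $\delta=\delta_\ep\in(0,1)$. The function $\vpe+\delta\sigma$ attains its maximum at a point of $X_0$. There $\ome'\le\ome+\delta\sum\Theta_i\le C\ome$, so $e^{\vpe+\delta\sigma}\le C\prod|s_i|^{2\delta}\mu_i$ by \eqref{eq:ratio}. Since $\ep\le t_i\le1$ and $\ell_i\le\log(1/\ep)$, each factor satisfies
\[|s_i|^{2\delta}\mu_i\le1+\ep\,t_i^{\delta-1}\ell_i\le1+\ep^{\delta}\log\frac1\ep=1+\delta^{-2}e^{-1/\delta}\le2 .\qedhere\]
\end{proof}

\subsection{Bounding the metric from below}

\begin{prop}
\label{prop:c2}
There is a constant $A>0$, independent of $\ep$, such that $\ome'\ge C^{-1}e^{-A\vpe}\,\eta_\ep$ on $X$.
\end{prop}

\begin{proof}
Write $\om'=\ome'$, and measure all norms with $\om'$. Put $S=\tr_{\om'}\eta_\ep$ and $T=\tr_{\om'}\ome$, so that $S\le CT$. It suffices to show that $S\le Ce^{A\vpe}$.

\medskip\noindent
\textbf{Step 1: The cancellation.}
Fix a chart and an index $p$. By \eqref{eq:mae},
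\[\Ric\om'=\Ric\om_X+\ome-\om'-\ddc G_\ep-\sum_{i\in I}\ddc\log w_i .\]
If $W_p$ is one of the $w_i$, move the corresponding term to the left. Bounding the remaining ones by Lemma \ref{lem:w}$(i)$, we obtain in all cases
\begin{equation}
\label{eq:ric}
\Ric\om'+\ddc\log W_p\ge-\om'-C\ome .
\end{equation}
At any point of the chart, take an $\om'$-orthonormal basis $e_1,\dots,e_n$ with $e_2,\dots,e_n\in\ker dz_p$. Lemma \ref{lem:boch}$(i)$ for $u=dz_p$, followed by \eqref{eq:ric} and Lemma \ref{lem:w}$(ii)$, gives
\begin{equation}
\label{eq:key}
\begin{aligned}
\tr_{\om'}\ddc\log\big(W_p|dz_p|^2\big)&\ge\big(\Ric\om'+\ddc\log W_p\big)(e_1)+\sum_{q\ge2}\ddc\log W_p\,(e_q)\\
&\ge-1-CT .
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{Step 2: The maximum principle.}
By Lemma \ref{lem:ref}$(ii)$, there is $C_0>0$, independent of $\ep$, such that on every chart
\begin{equation}
\label{eq:comp}
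\Big|\max_p\,\log\big(W_p|dz_p|^2\big)-\log S\Big|\le C_0 .
\end{equation}
For each chart $U$ and each index $p$, define on $U$
\[H_{U,p}=\log\big(W_p|dz_p|^2\big)-8C_0|z|^2-A\vpe .\]
We have $\ddc|z|^2\le C\ome$ and $\tr_{\om'}\ddc\vpe=n-T$. So by \eqref{eq:key} we can fix $A$, independent of $\ep$, such that
\begin{equation}
\label{eq:H}
\tr_{\om'}\ddc H_{U,p}\ge T-1-An\qquad\text{for all }U\text{ and }p.
\end{equation}

Let $M$ be the largest value taken by these finitely many continuous functions, say $M=H_{U,p}(x)$. Every point of $X$ satisfies $|z|\le1/2$ in some chart, so \eqref{eq:comp} gives
\begin{equation}
\label{eq:M}
\log S-A\vpe\le M+3C_0\qquad\text{on }X .
\end{equation}
On the other hand, \eqref{eq:comp} in the chart $U$ gives
\begin{equation}
\label{eq:M2}
M\le\log S(x)-A\vpe(x)+C_0-8C_0|z(x)|^2 .
\end{equation}
Comparing the two inequalities at $x$, we find $|z(x)|^2\le1/2$. Hence $x$ is an interior maximum point of $H_{U,p}$, and \eqref{eq:H} yields $T(x)\le1+An$. Since $S\le CT$ and $\vpe\ge-C$, \eqref{eq:M2} shows that $M\le C$. Now \eqref{eq:M} is the desired bound.
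\end{proof}

\subsection{Passing to the limit}

On a compact subset of $X_0$, the functions $\vpe$ are uniformly bounded by Proposition \ref{prop:c0}. On such a set, $\ome'\ge C^{-1}\om_X$ by Proposition \ref{prop:c2}, and $(\ome')^n\le C\om_X^n$ by \eqref{eq:mae}. Hence $\ome'\asymp\om_X$ there.

In particular the Laplacians of the $\vpe$ are locally uniformly bounded on $X_0$, and therefore so are their gradients. Theorem \ref{thm:ek} now applies to local potentials of $\ome'$, and Schauder estimates then bound $\vpe$ in $\Cc^{m+2,\alpha}_{\rm loc}(X_0)$. Along some sequence $\ep\to0$, the $\vpe$ converge in $\Cc^{m+2}_{\rm loc}(X_0)$ to a solution $\vp\in\Cc^{m+2,\alpha}_{\rm loc}(X_0)$ of \eqref{eq:ma}. By elliptic regularity, $\vp$ is smooth if $G$ is.

Since $\delta_\ep\to0$, Proposition \ref{prop:c0} gives $|\vp|\le C$ on all of $X_0$. Proposition \ref{prop:c2} then gives
\[\om_\D+\ddc\vp\ge C^{-1}\eta_0\asymp\om_\D ,\]
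while $(\om_\D+\ddc\vp)^n\le C\om_\D^n$ by \eqref{eq:ma} and Lemma \ref{lem:ref}$(iii)$. The eigenvalues of $\om_\D+\ddc\vp$ with respect to $\om_\D$ are thus bounded below by a positive constant, and their product is bounded above. So $\om_\D+\ddc\vp\asymp\om_\D$, and Theorem \ref{main} is proved. \qed

\section{Vanishing of holomorphic tensors}

We recall the definition of Campana's sheaf $T^r_s(X|\D)$, following \cite[\S5]{Gue}. Take coordinates in which $\D=\sum d_p[z_p=0]$. Let $E$ be a tensor product of $r$ of the vector fields $\partial/\partial z_p$ and $s$ of the forms $dz_p$, repetitions being allowed. Let $h_p$ be the number of factors $\partial/\partial z_p$ in $E$ minus the number of factors $dz_p$. The sheaf is locally generated by the tensors $\prod_pz_p^{\lceil h_pd_p\rceil}\,E$.

\begin{proof}[Proof of Theorem B]
Suppose that $u$ is a non-zero global section, and measure it with $\om_{\rm KE}$. This metric is locally equivalent to $\om_{\rm mod}$, and we have $\lceil h_pd_p\rceil\ge h_pd_p$ and $-h_p\le s$. Hence $|u|\le C\prod_KL_k^{s}$.

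So for every $\delta>0$, the function $\log|u|^2+\delta\sigma$ tends to $-\infty$ along $\D$, and attains its maximum at a point of $X_0$ where $u\ne0$. At this point, Lemma \ref{lem:boch}$(ii)$ gives
\[0\ge r-s-\delta\sum_i\tr_{\om_{\rm KE}}\Theta_i\ge1-C\delta ,\]
with $C$ independent of $\delta$. This is impossible for small $\delta$.
\end{proof}

\end{document}
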